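# Two disjoint dijoins beyond connected support

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a digraph with 0,1 arc weights in which every dicut has weight at least 2. Abdi, Dalirrooyfard and Neuwohner proved that the weight-1 arcs contain two disjoint dijoins if they form one connected component, and asked whether two components can be allowed. We prove that they can. This is best possible, since Schrijver's counterexample to the Edmonds–Giles conjecture has three components. For any number $k$ of components, we prove that two disjoint dijoins exist whenever every dicut has weight greater than $3k/2$. Both results hold for all digraphs and extend to orientations for arbitrary crossing families.

## 1. Introduction

A *dicut* of a digraph $D=(V,A)$ is an arc set $\delta^+(U)$ with $\emptyset\ne U\subsetneq V$ and $\delta^-(U)=\emptyset$. A *dijoin* is an arc set that meets every dicut. Given $w\in\{0,1\}^A$, the *support* is the undirected multigraph on $V$ formed by the weight-1 arcs.

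Edmonds and Giles conjectured that if every dicut has weight at least $\tau$, then the weight-1 arcs contain $\tau$ disjoint dijoins. Schrijver [13] disproved this with a planar example in which $\tau=2$ and the support consists of three paths.

### Previous results

Call a component of a graph *bridged* if it contains a bridge. For $\tau=2$, two disjoint dijoins were known to exist under each of the following conditions.

* The support has no bridged component (Shepherd and Vetta [15]).
* The support is connected and spanning, and either $D$ is planar or the support is a subdivided caterpillar (Chudnovsky, Edwards, Kim, Scott and Seymour [7]).
* $D$ is planar and the weight-1 arcs form one component, not necessarily spanning (Abdi, Dalirrooyfard and Neuwohner [1, Theorem 1.4]).
* The support has at most one bridged component (the same authors [2]).

The last result contains the others and is the strongest of this kind that I know. Section 5 of [2] asks whether it extends to two components. It also shows that the polytope used in its proof is then no longer integral.

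It is also open whether some absolute constant $\tau$ guarantees two disjoint dijoins for every support; see [15, 9]. In contrast, when all weights are 1, Cornuéjols, Liu and Ravi [8] obtain $\lfloor\tau/6\rfloor$ disjoint dijoins.

### New results

**Theorem 1.** *Let $(D,w)$ be a 0,1-weighted digraph whose support has $k$ bridged components, and in which every dicut has weight at least $\tau$. The weight-1 arcs can be partitioned into two dijoins if*

*(a) $k\le2$ and $\tau\ge2$; or*

*(b) $k\ge3$ and $\tau\ge 2\lfloor(3k+2)/4\rfloor$, which holds in particular when $\tau>3k/2$.*

*In case (a), the partition can be found in polynomial time.*

Part (a) answers the question of [2]. Together with Schrijver's example, it shows that the least number of support components in a counterexample with $\tau=2$ is exactly three. To my knowledge, part (b) is the first sufficient bound on $\tau$ that depends only on the number of components, for general $k$.

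We prove a more general statement. A family $\mathcal C$ of nonempty proper subsets of $V$ is *crossing* if $U\cap W,U\cup W\in\mathcal C$ whenever $U,W\in\mathcal C$, $U\cap W\neq\emptyset$ and $U\cup W\ne V$. For a multigraph $G$ on $V$, let $d(U)$ be the number of edges with exactly one end in $U$. An orientation of $G$ is *strong for $\mathcal C$* if every member of $\mathcal C$ has an entering arc and a leaving arc.

**Theorem 2.** *Let $G$ have $k$ bridged components, and let $\mathcal C$ be a crossing family with $d(U)\ge\tau$ for all $U\in\mathcal C$. If $k$ and $\tau$ satisfy (a) or (b) above, then $G$ has an orientation that is strong for $\mathcal C$.*

To deduce the existence statement of Theorem 1, let $G$ be the support and let $\mathcal C$ consist of the nonempty proper sets $U$ with $\delta_D^-(U)=\emptyset$. Given a strong orientation, split the weight-1 arcs according to whether they agree with it. Every dicut meets both classes.

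The proof of Theorem 2 reduces the orientation problem to splitting a matroid whose elements are the odd-degree vertices. For two components, the required splitting is supplied by the recent equitability theorem of Akrami, Liu, Raj and Végh [4]. For more components we prove the following.

**Theorem 3.** *Let $M$ be a matroid whose ground set $T$ is the disjoint union of two bases. For every partition $T_1,\dots,T_k$ of $T$ with $k\ge2$, there are bases $B,B'$ such that*
$$|B\cap T_i|=|B'\cap T_i|\quad(1\le i\le k),\qquad |B\cap B'|\le \frac{3k-4}{2}.$$

The linear dependence on $k$ is necessary in Theorem 3. Take the direct sum of $k-1$ parallel pairs $\{a_i,b_i\}$, with $T_i=\{a_i\}$ for $i<k$ and $T_k=\{b_1,\dots,b_{k-1}\}$. Then $B=B'$ is forced, so $|B\cap B'|=k-1$.

**Sources of ideas.** Orienting edges by the signs of an integer flow comes from [2]. Matroids defined by crossing families are due to Frank and Tardos [10], and related matroids were used for dijoins in [3]. The step functions in Section 4 are modelled on the Borsuk–Ulam proof of necklace splitting [5]. A weighted extension of equitability, which we do not use, appears in [6].

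## 2. Tools

We write $x(S)=\sum_{e\in S}x_e$, and $\chi^S$ for the incidence vector of $S$. We use the following known results.

**(T1) Crossing families** [10; 11, Chapter II]. Let $\mathcal C$ be a crossing family on $V$. Let $f:\mathcal C\to\mathbb Z$ satisfy $f(U\cap W)+f(U\cup W)\le f(U)+f(W)$ whenever $U\cap W\ne\emptyset$ and $U\cup W\ne V$. Let $T\subseteq V$ and $r\in\mathbb Z$. If
$$\{x\in\mathbb R^V:\ 0\le x\le\chi^T,\ \ x(V)=r,\ \ x(U)\le f(U)\text{ for all }U\in\mathcal C\}$$
is nonempty, then it is the base polytope of a matroid on $T$.

**(T2) Edmonds' partition and intersection theorems** [14, Chapters 41–42]. If every set $S$ in a matroid has rank at least $|S|/2$, then the ground set is a union of two independent sets. The intersection of two matroid base polytopes is the convex hull of the incidence vectors of the common bases.

**(T3) Faces** [11, §3.3]. Every nonempty face of a matroid base polytope is a matroid base polytope. The base polytope of a matroid is the product of the base polytopes of its connected components. The linear space parallel to its affine hull is $\{v:v(K)=0\text{ for every component }K\}$.

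**(T4) Equitability** [4, Theorem 1.1]. Suppose the ground set $T$ of a matroid is the disjoint union of two bases, and let $S\subseteq T$. Then $T$ can be partitioned into two bases, each containing $\lfloor|S|/2\rfloor$ or $\lceil|S|/2\rceil$ elements of $S$. Such a partition can be found in polynomial time.

**(T5) Borsuk–Ulam** [12, §5.3]. Let $\Sigma$ be a $(j-1)$-connected finite polyhedral complex with $\Sigma=-\Sigma$ and $0\notin\Sigma$. Every continuous odd map $\Sigma\to\mathbb R^j$ has a zero.

## 3. From matroids to orientations

We prove Theorem 2, assuming Theorem 3 for part (b).

**Reduction to forests.** Delete the bridges of $G$. By Robbins' theorem, each remaining component has a strongly connected orientation; fix one. Any set that splits one of these components now has an entering and a leaving arc.

Contract these components in $G$. The members of $\mathcal C$ that split none of them give a crossing family on the contracted graph, with the same values $d(U)$. We may therefore assume that $G$ is a forest with exactly $k$ nontrivial trees. If $k=0$, then $\mathcal C$ is empty, so assume $k\geq1$.

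Let $T$ be the set of odd-degree vertices, and let $T_i$ be its part in the $i$-th tree. Each $|T_i|$ is even. Call $X\subseteq T$ *balanced* if $|X\cap T_i|=|T_i|/2$ for every $i$. For $X\subseteq T$, put
$$z_X=\chi^X-\chi^{T\setminus X}\in\mathbb Z^V .$$
Note that $z_{T\setminus X}=-z_X$.

**Lemma 4.** *If $X$ is balanced and $|z_X(U)|<d(U)$ for all $U\in\mathcal C$, then $G$ has an orientation that is strong for $\mathcal C$.*

*Proof.* Orient $G$ arbitrarily, and let $b(v)$ be the outdegree of $v$ minus its indegree. Both $b(v)$ and $z_X(v)$ have the parity of the degree of $v$. Both vectors sum to zero on each component. Hence $(z_X-b)/2$ is the net outflow vector of some integer vector $y'$ on the arcs, as one sees by removing leaves one at a time.

The vector $y=\mathbf 1+2y'$ has odd entries and net outflow $z_X$. Reverse every arc on which $y$ is negative, and negate its value. The net outflow is unchanged, and now $y\ge1$ on every arc.

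If no arc enters $U\in\mathcal C$, then $z_X(U)\ge d(U)$. If no arc leaves $U$, then $z_X(U)\le-d(U)$. Both contradict the hypothesis. ∎

**Lemma 5.** *Let $t$ be a positive integer with $d(U)\ge2t$ for all $U\in\mathcal C$. The sets $B\subseteq T$ satisfying*
$$|B|=|T|/2,\qquad z_B(U)\le d(U)-2t\quad\text{for all }U\in\mathcal C \tag{1}$$
*are the bases of a matroid $M_t$, and $T$ is the disjoint union of two of its bases.*

*Proof.* Define
$$f(U)=\frac{|T\cap U|+d(U)}2-t .$$
This is an integer, because $|T\cap U|\equiv d(U)\pmod 2$. It satisfies the inequality in (T1), because $d$ is submodular. The inequality in (1) is equivalent to $|B\cap U|\le f(U)$.

With $r=|T|/2$, the polytope in (T1) contains $\frac12\chi^T$, since $d(U)\ge2t$. So (1) defines the bases of a matroid. As $\frac12\chi^T$ lies in its base polytope, every $S\subseteq T$ has rank at least $|S|/2$. By (T2), $T$ is a union of two independent sets. Since the rank is $|T|/2$, these are disjoint bases. ∎

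**Proof of Theorem 2(a).** Apply (T4) to $M_1$ with $S=T_1$. We obtain complementary bases $X$ and $T\setminus X$ with $|X\cap T_1|=|T_1|/2$. Since $|X|=|T|/2$ and $k\le2$, the set $X$ is balanced. Applying (1) to both bases gives
$$|z_X(U)|\le d(U)-2\qquad(U\in\mathcal C).$$
Lemma 4 finishes the proof. ∎

For dicuts, this proof gives a polynomial algorithm. A set $S\subseteq T$ is independent in $M_1$ exactly when the polytope in (T1) has a point equal to 1 on $S$. One can separate over that polytope by minimizing the submodular function $f(U)-x(U)$ over each lattice family $\{U\in\mathcal C:u\in U,\ v\notin U\}$; see [14, §49.3]. The ellipsoid method thus gives the independence test needed for (T4). The other steps are clearly polynomial.

**Proof of Theorem 2(b).** Put $t=\lfloor(3k+2)/4\rfloor$. Apply Theorem 3 to $M_t$ and $T_1,\dots,T_k$, obtaining bases $B,B'$. Let
$$I=B\cap B',\qquad O=T\setminus(B\cup B'),\qquad m=|I|.$$
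Since $m\le(3k-4)/2$,
$$\lceil m/2\rceil\le\lfloor(3k-2)/4\rfloor=t-1. \tag{2}$$

Each $T_i$ has even size and contains equally many elements of $B\setminus B'$ and $B'\setminus B$. So we can partition $I\cup O$ into pairs, each lying in a single $T_i$. Form a set $R$ by choosing one element from every pair. Among the pairs meeting both $I$ and $O$, choose the element of $I$ in half of them, rounded down. Then
$$|I\cap R|=\lfloor m/2\rfloor,\qquad |I\setminus R|=\lceil m/2\rceil .$$

The set $X=(B\setminus B')\cup R$ is balanced. The sets $X$, $T\setminus X$, $B$ and $B'$ all have the same size, so (2) gives
$$|X\setminus B|=|B\setminus X|=|I\setminus R|\le t-1,$$
$$|(T\setminus X)\setminus B'|=|B'\cap X|=|I\cap R|\le t-1 .$$
Hence, for every $U\in\mathcal C$,
$$z_X(U)\le z_B(U)+2(t-1)\le d(U)-2,$$
$$-z_X(U)\le z_{B'}(U)+2(t-1)\le d(U)-2 .$$
Lemma 4 applies. ∎

## 4. Proof of Theorem 3

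Write $|T|=2r$ and $j=k-1\ge1$. The required bound is $2|B\cap B'|\le3j-1$. If $r\le j$, any base $B=B'$ works. Assume from now on that $r>j$.

We will construct an odd, continuous family of weight vectors on $T$. For each of them, the positive elements nearly form a base, and so do the remaining elements. Borsuk–Ulam then selects a weight vector for which a maximum-weight base and a minimum-weight base have the same counts in every $T_i$.

### 4.1 A symmetric polytope

For $S\subseteq T$, let $\sigma^S=2\chi^S-\mathbf 1\in\{\pm1\}^T$. Put
$$P=\operatorname{conv}\{\sigma^B:B\text{ is a base of }M\},\qquad Q=P\cap(-P).$$
Then $Q=-Q$ and $0\in Q$. The polytope $-P$ corresponds to the dual matroid. All faces below are nonempty.

By (T3), a face $\Phi$ of $P$ or $-P$ corresponds to a matroid. Call its components the *blocks* of $\Phi$. The face is the product of its projections $\Phi_K$ onto its blocks $K$. If $|K|=1$, then $\Phi_K$ is the point $1$ or $-1$. If $|K|=2$, then $\Phi_K$ is the segment from $(1,-1)$ to $(-1,1)$.

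For a face $F$ of $Q$, let $F^+$ and $F^-$ be the smallest faces of $P$ and $-P$, respectively, that contain $F$. Define a bipartite multigraph $H(F)$ as follows. Its vertices are the blocks of $F^+$ on one side and the blocks of $F^-$ on the other. Each $e\in T$ is an edge joining the two blocks that contain it. A block $K$ thus has degree $|K|$.

A relative interior point $u$ of $F$ lies in the relative interiors of both $F^+$ and $F^-$. Consequently $F=F^+\cap F^-$, and the affine hull of $F$ is the intersection of their affine hulls. By (T3), the parallel linear space is the kernel of the vertex-edge incidence matrix of $H(F)$. Since $H(F)$ is bipartite,
$$\dim F=|T|-|V(H(F))|+\#\{\text{components of }H(F)\}. \tag{3}$$

If $\{e\}$ is a block on one side, then $u_e=\pm1$. Coordinate $e$ is then constant on both $F^+$ and $F^-$, so $e$ is an isolated edge of $H(F)$. Delete all isolated edges together with their ends, and call the result $H^\circ(F)$. All its vertices have degree at least 2. If it has $c$ components, then (3) gives
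$$\sum_{K\in V(H^\circ(F))}(|K|-2)=2(\dim F-c). \tag{4}$$

For $F=Q$ we have $Q^-=-Q^+$, so the two sides have the same blocks. None is a singleton, since $0\in Q$. So $Q^+$ has at most $r$ blocks, and (3) gives $\dim Q\ge r>j$.

Let $\Sigma$ be the union of the faces of $Q$ of dimension at most $j$. It is $(j-1)$-connected, being the $j$-skeleton of a contractible complex. It is symmetric. It avoids $0$, because $0$ lies in the relative interior of $Q$. Thus (T5) applies to $\Sigma$.

For a sign vector $\sigma$ and a face $\Phi$ of $P$ or $-P$, let $\operatorname{dist}(\sigma,\Phi)$ be the least Hamming distance from $\sigma$ to a vertex of $\Phi$. It is the sum over the blocks $K$ of their *contributions* $\operatorname{dist}(\sigma|_K,\Phi_K)$.

**Lemma 6.** *Suppose $u\in\Phi$ and $\sigma_eu_e\ge0$ for all $e$. Then each block $K$ contributes at most $\lfloor|K|/2\rfloor$. A block of size 2 on which $u$ is nonzero contributes 0.*

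*Proof.* Write $u|_K$ as the expectation of a random vertex of $\Phi_K$. Its expected Hamming distance from $\sigma|_K$ is
$$\sum_{e\in K}\frac{1-|u_e|}{2}\le\frac{|K|}{2}.$$
The inequality is strict if $u|_K\ne0$. Both claims follow, since distances are integers. ∎

### 4.2 Spaces of step functions

A *pattern* is a tuple $p=(p_e)_{e\in T}$ of step functions $p_e:[0,1]\to\{\pm1\}$, each with finitely many jumps. We identify functions that agree almost everywhere and use the $L^1$ metric. Let $J(p)$ be the total number of jumps. Let $p(0),p(1)\in\{\pm1\}^T$ be the vectors of one-sided limits at the two ends.

For a face $F$ of $Q$, define
$$\operatorname{cost}_F(p)=J(p)+\operatorname{dist}(p(0),F^+)+\operatorname{dist}(p(1),F^-).$$
Say that $p$ *conforms* to $u\in F$ if $p_e$ is constantly $\operatorname{sign}(u_e)$ whenever $u_e\ne0$. Let
$$Y(F,u)=\{p:\ p\text{ conforms to }u,\ \operatorname{cost}_F(p)\le3j-1\}.$$

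**Lemma 7.** *If $\dim F\le j$ and $u\in F$, then $Y(F,u)$ is nonempty and $(j-1)$-connected.*

*Proof.* Regard each edge of $H(F)$ as a copy of $[0,1]$, with $0$ at its $F^+$ block and $1$ at its $F^-$ block.

*Step 1: rewriting the cost.* Mark all vertices of $H^\circ(F)$ of degree at least 3. Also mark one vertex in every component that is a cycle. Cutting at the marked vertices splits $H^\circ(F)$ into paths, which we call *strings*.

At a block $\{e,f\}$ of size 2 we have $u_e=-u_f$. So on each string, $u$ is either identically zero or nowhere zero. Call the strings of the first kind *free*. A conforming pattern is arbitrary on the free strings and prescribed on all other edges.

Along a free string $e_1,\dots,e_\ell$, concatenate the functions $(-1)^ip_{e_i}$, traversing each edge in the direction of the string. This gives a step function on $[0,\ell]$. It jumps at the junction of $e_i$ and $e_{i+1}$ exactly when $p_{e_i}$ and $p_{e_{i+1}}$ have equal values there. This is exactly when the block at that junction contributes 1, rather than 0, to the cost.

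Conforming patterns therefore correspond isometrically to tuples $q$ of $\pm1$ step functions, one on each free string. By Lemma 6, singleton blocks and unmarked blocks on non-free strings contribute nothing. So
$$\operatorname{cost}_F=J(q)+h(q),$$
where $J(q)$ is the number of jumps of $q$ and $h(q)$ is the total contribution of the marked blocks. The number $h(q)$ depends only on the values at the ends of the free strings. Changing one such value changes $h$ by at most 1.

By Lemma 6, a marked block of size at least 3 contributes at most $\lfloor|K|/2\rfloor\le|K|-2$, and a marked block of size 2 contributes at most 1. If $H^\circ(F)$ has $c\ge1$ components, (4) gives
$$h(q)\le2(\dim F-c)+c\le2j-1. \tag{5}$$
If $c=0$, then $h(q)=0$, so the bound $2j-1$ still holds.

*Step 2: a cell structure.* Fix the initial value and the number of jumps on every free string. The tuples with these data form an open cell of dimension $J(q)$, namely a product of open simplices parametrized by the jump positions. Its boundary is obtained by letting jumps merge or reach the ends. The cells with $J(q)\le3j-1$ form a finite CW complex.

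The cost is constant on each open cell. It does not increase on passing to the boundary, for the following two reasons.

* When jumps merge at an interior point, $J$ decreases and $h$ is unchanged.
* When one or more jumps reach a given end, $J$ decreases by at least 1 and $h$ increases by at most 1.

Thus $Y(F,u)$ is a subcomplex. By (5), it contains every cell of dimension at most $j$. In particular, it is nonempty.

*Step 3: contracting spheres.* Let $0\le i\le j-1$. By cellular approximation, any map $S^i\to Y(F,u)$ is homotopic within $Y(F,u)$ to a map whose values have $J(q)\le j-1$.

Now overwrite the free strings by the value $+1$, one string after another, moving continuously from left to right. This is a homotopy to a constant map. At every moment there is at most one more jump than at the start. So $J(q)\le j$ throughout, and the homotopy stays in $Y(F,u)$. ∎

### 4.3 An odd family of weights

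**Lemma 8.** *There is a continuous odd map $\omega:\Sigma\to\mathbb R^T$ such that, for every $x\in\Sigma$, the set $W=\{e:\omega(x)_e>0\}$ satisfies*
$$\operatorname{dist}(\sigma^W,P)+\operatorname{dist}(\sigma^W,-P)\le3j-1. \tag{6}$$

*Proof.* Subdivide $\Sigma$ by the coordinate hyperplanes. For a closed cell $C$ of this subdivision, let $b(C)$ be its barycentre and let $F(C)$ be the smallest face of $Q$ containing it. If $C'\subseteq C$, then $F(C')\subseteq F(C)$. Moreover, every nonzero coordinate of $b(C')$ is nonzero, with the same sign, in $b(C)$.

Now take the barycentric subdivision. Its simplices $\Delta$ correspond to chains $C_0\subsetneq\dots\subsetneq C_m$ with $m\le j$. Put
$$Y_\Delta=Y\bigl(F(C_m),\,b(C_0)\bigr).$$
By Lemma 7, this space is nonempty and $(j-1)$-connected.

Passing to a subchain can only add sign requirements. It can also only shrink the faces $F^+$ and $F^-$, which cannot decrease the cost. Hence $Y_{\Delta'}\subseteq Y_\Delta$ whenever $\Delta'$ is a face of $\Delta$.

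Define an isometric involution $\nu$ on patterns by $(\nu p)_e(s)=-p_e(1-s)$. We have $(-F)^+=-F^-$ and $(-F)^-=-F^+$. Therefore $\operatorname{cost}_{-F}(\nu p)=\operatorname{cost}_F(p)$, and $\nu Y_\Delta=Y_{-\Delta}$.

We construct a continuous map $g$ from $\Sigma$ to patterns such that
$$g(\Delta)\subseteq Y_\Delta,\qquad g(-x)=\nu g(x).$$
Proceed by induction on the dimension of the simplices. Since $0\notin\Sigma$, they come in pairs $\Delta\ne-\Delta$; choose one from each pair. Map a chosen vertex to any point of $Y_\Delta$. For a chosen simplex of positive dimension, the boundary is a sphere of dimension at most $j-1$ that is already mapped into $Y_\Delta$. The map therefore extends over $\Delta$ within $Y_\Delta$. Define $g$ on $-\Delta$ by symmetry.

Set
$$\omega(x)_e=\int_0^1g(x)_e(s)\,ds .$$
This map is continuous and odd.

Fix $x$ and put $p=g(x)$. Consider the sum of the Hamming distances from $\sigma^W$ to $p(0)$ and to $p(1)$. Coordinate $e$ contributes 0 if $p_e$ has no jump, exactly 1 if it has one jump, and at most 2 otherwise. So the sum is at most $J(p)$. By the triangle inequality, the left side of (6) is at most $\operatorname{cost}_F(p)$ for every face $F$ of $Q$. Since $p$ lies in some $Y_\Delta$, (6) follows. ∎

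### 4.4 Choosing the two bases

Let $\pi:\mathbb R^T\to P$ be the Euclidean nearest-point map, which is continuous. For each positive integer $N$, the map
$$x\longmapsto\Bigl(\pi(N\omega(x))(T_i)-\pi(-N\omega(x))(T_i)\Bigr)_{i=1}^{j}$$
from $\Sigma$ to $\mathbb R^j$ is continuous and odd. By (T5), it has a zero $x_N$.

Put $a_N=\pi(N\omega(x_N))$ and $a'_N=\pi(-N\omega(x_N))$. By compactness, along a subsequence we have $x_N\to x$, $a_N\to a$ and $a'_N\to a'$. Then
$$a(T_i)=a'(T_i)\qquad(1\le i\le k). \tag{7}$$
The case $i=k$ follows from the others, because all points of $P$ have coordinate sum 0.

For every $v\in P$, the nearest-point property gives
$$\langle N\omega(x_N)-a_N,\ v-a_N\rangle\le0 .$$
Dividing by $N$ and taking the limit gives $\langle\omega(x),v-a\rangle\le0$. So $a$ lies in the face $\Phi$ of $P$ that maximizes $\omega(x)$. Likewise, $a'$ lies in the face $\Phi'$ that minimizes $\omega(x)$.

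By (T3), $\Phi\times(-\Phi')$ is, in $\pm1$ coordinates, the base polytope of a matroid on two copies of $T$. It contains $(a,-a')$. Consider also the partition matroid whose bases take exactly $|T_i|$ elements from the union of the two copies of $T_i$, for each $i$. By (7), its base polytope, in the same coordinates, contains $(a,-a')$ too.

By (T2), these two matroids have a common base. Write its sign vector as $(\sigma^B,-\sigma^{B'})$. Then $B$ is a maximum-weight base of $M$ for $\omega(x)$, $B'$ is a minimum-weight base, and
$$|B\cap T_i|=|B'\cap T_i|\qquad(1\le i\le k).$$

It remains to bound $|B\cap B'|$. Let $W=\{e:\omega(x)_e>0\}$. By the greedy property of matroids, $B$ contains as many elements of $W$ as any base does, and $B'$ contains as many elements of $T\setminus W$ as any base does. All bases have the same size, so
$$|B\,\triangle\, W|=\operatorname{dist}(\sigma^W,P),\qquad |W\,\triangle\,(T\setminus B')|=\operatorname{dist}(\sigma^W,-P).$$
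Since $|B|=|B'|=|T|/2$, the triangle inequality and (6) give
$$2|B\cap B'|=|B\,\triangle\,(T\setminus B')|\le3j-1=3k-4 .$$
This proves Theorem 3, and with it Theorems 1 and 2. ∎

## 5. Concluding remarks

**What remains open.** I do not claim that Theorem 1(b) is tight, and its proof is not algorithmic. For three components, $\tau=2$ is insufficient and $\tau=4$ is sufficient, so only $\tau=3$ is left undecided. Whether a bound independent of $k$ exists is not settled here.

**The oracle question of [1].** That paper also asks whether its forcing algorithm for $\cap\cup$-closed cosignings can be replaced by an oracle polynomial algorithm. The same algorithm in fact suffices.

In the model of [1], for distinct $v,a\in V$ one is given the smallest and largest members of the crossing family that contain $v$ and omit $a$, when such members exist. Denote the smallest by $L(v,a)$. An unsigned element $v$ is forced positive when two members $X,Y$ contain $v$ and all other elements of $X\cap Y$ are negative. Choosing $a\notin X$ and $b\notin Y$ gives
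$$v\in L(v,a)\cap L(v,b)\subseteq X\cap Y .$$
So it is enough to test these at most $|V|^2$ intersections. Negative forcings are tested in the same way after taking complements. Every step of the algorithm therefore takes polynomial time.
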